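\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{main}{Main Theorem}

\newcommand{\re}{{\upharpoonright}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\NWD}{\mathcal{NWD}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\ha}{{}^\frown}

\title{The higher Cicho\'n diagram at successor cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

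\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove in ZFC that $\non(\M_\kappa)\le\cov(\M_\kappa)$ for every successor cardinal $\kappa>\omega_1$ with $2^{<\kappa}=\kappa$. For $\kappa=\omega_1$ we derive the inequality from $\diamondsuit$. It has no classical counterpart, and it turns the middle part of the higher Cicho\'n diagram into a chain. At such $\kappa$, moreover, every $<\kappa$-closed forcing which makes the ground model meager adds a $\kappa$-Cohen function. We also show that $\cof(\M_\kappa)=\dd^\lambda_\kappa$ whenever $\kappa=\mu^+$, $\mu^{<\mu}=\mu$ and $\lambda=2^\mu$, including the degenerate case $\lambda>\kappa$, and that $\dd^\lambda_\kappa$ is non-increasing in $\kappa$. The latter answers a question of Brendle~\cite[Question 14]{Br22}.
\end{abstract}

\section{Introduction}

The covering number and the uniformity of the meager ideal $\M$ on the reals cannot be compared in ZFC: Cohen reals make $\non(\M)<\cov(\M)$, and random reals make $\cov(\M)<\non(\M)$ (see~\cite{BJ95}). When $\omega$ is replaced by a regular uncountable cardinal $\kappa$, an independent statement sometimes becomes a theorem. A well-known instance is the inequality $\mathfrak{s}_\kappa\le\bb_\kappa$ of Raghavan and Shelah~\cite{RS17}. We show that this also happens inside Cicho\'n's diagram.

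Give $2^\kappa$ the topology generated by the sets $[\sigma]=\{x\in2^\kappa:\sigma\sub x\}$, $\sigma\in2^{<\kappa}$. Write $\NWD_\kappa$ for the ideal of nowhere dense sets and $\M_\kappa$ for the ideal of \emph{meager} sets, that is, unions of $\kappa$ many nowhere dense sets. For a proper ideal $\I$ on $2^\kappa$ containing the singletons,
\begin{itemize}
\item $\cov(\I)$ is the least number of members of $\I$ needed to cover $2^\kappa$,
\item $\non(\I)$ is the least size of a subset of $2^\kappa$ not in $\I$,
\item $\add(\I)$ is the least number of members of $\I$ whose union is not in $\I$, and
\item $\cof(\I)$ is the cofinality of $(\I,\sub)$.
\end{itemize}
For $\lambda\ge\kappa$ and $f,g\in\kappa^\lambda$, let $f\le^*g$ mean that $f(\alpha)>g(\alpha)$ for fewer than $\kappa$ many $\alpha$. The cofinality of $(\kappa^\lambda,\le^*)$ is denoted by $\dd^\lambda_\kappa$. We put $\dd_\kappa=\dd_\kappa^\kappa$ and let $\bb_\kappa$ be the least size of an unbounded subset of $(\kappa^\kappa,\le^*)$.

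Brendle, Brooke-Taylor, Friedman, and Montoya~\cite{BBFM18} and Brendle~\cite{Br22} established the following, where $\lambda=|2^{<\kappa}|$.
\begin{itemize}
\item[(i)] $\bb_\kappa\le\non(\M_\kappa)$ and $\cov(\M_\kappa)\le\dd_\kappa$ \cite[Observation 17]{BBFM18}.
\item[(ii)] $\add(\M_\kappa)=\min\{\bb_\kappa,\cov(\M_\kappa)\}$ \cite[Corollary 3]{Br22}.
\item[(iii)] $\cof(\M_\kappa)\ge\max\{\dd^\lambda_\kappa,\non(\M_\kappa)\}$, and equality holds if $\lambda=\kappa$ \cite[Corollary 3]{Br22}.
\end{itemize}
For $2^{<\kappa}=\kappa$ this reproduces the classical picture, with arrows standing for $\le$:
\[
\begin{array}{ccc}
\non(\M_\kappa)&\longrightarrow&\cof(\M_\kappa)\\
\uparrow&&\uparrow\\
\bb_\kappa&\longrightarrow&\dd_\kappa\\
\uparrow&&\uparrow\\
\add(\M_\kappa)&\longrightarrow&\cov(\M_\kappa)
\end{array}
\]

Whether arrows are missing is a basic question of the subject, raised in~\cite{BBFM18} and surveyed by van der Vlugt~\cite{vdV25}. Adding $\kappa^{++}$ Cohen subsets of $\kappa$ to a model of GCH gives $\non(\M_\kappa)<\cov(\M_\kappa)$. The opposite inequality is easy to arrange in the \emph{degenerate case} $2^{<\kappa}>\kappa$, because there $\cov(\M_\kappa)=\kappa^+$ and $\non(\M_\kappa)\ge2^{<\kappa}$ (\cite{La92} and \cite{BHZ}; see~\cite[Observation 23]{BBFM18}). Under $2^{<\kappa}=\kappa$, the survey records just one separation within a column of the diagram, Shelah's model of $\cov(\M_\kappa)<\dd_\kappa$ for supercompact $\kappa$~\cite{Sh20}. It also describes the obstacles met by the higher versions of random, Laver, and other classical forcings.

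For successor $\kappa=2^{<\kappa}$, the closest earlier results are due to Hyttinen~\cite{Hy06} and to Matet and Shelah~\cite{MS}. They identify the two eventually different numbers with $\bb_\kappa$ and $\dd_\kappa$. This does not locate $\non(\M_\kappa)$ and $\cov(\M_\kappa)$, since the usual combinatorial description of meager sets fails at successors (see \cite[Proposition 15 and Question 24]{BBFM18}). We prove that an arrow is indeed missing.

\begin{main}
Let $\kappa>\omega_1$ be a successor cardinal with $2^{<\kappa}=\kappa$, or let $\kappa=\omega_1$ and assume $\diamondsuit$. Then $\non(\M_\kappa)\le\cov(\M_\kappa)$. Consequently
\[
\add(\M_\kappa)=\bb_\kappa\le\non(\M_\kappa)\le\cov(\M_\kappa)\le\dd_\kappa=\cof(\M_\kappa).
\]
\end{main}

Thus the random model and the Laver model have no analog at these cardinals, whatever forcing or large cardinals one is prepared to use. We have not been able to replace $\diamondsuit$ by CH for $\kappa=\omega_1$. Proposition~\ref{triple} is a partial result in that direction.

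Section~\ref{ZFC} contains the proof of the Main Theorem and a companion result for inaccessible cardinals. Section~\ref{models} draws consequences for generic extensions. In Section~\ref{dominating} we turn to two problems left open in~\cite{Br22}. We prove that $\dd^\lambda_\kappa\ge\dd^\lambda_\nu$ for regular $\kappa<\nu\le\lambda$. We also obtain equality in (iii) in the degenerate case when $\kappa=\mu^+$ and $\mu^{<\mu}=\mu$. In particular, $\cof(\M_{\omega_1})=\dd^{\cc}_{\omega_1}$ is a theorem of ZFC.

\bigskip

{\sc Preliminaries.} A union of fewer than $\kappa$ nowhere dense sets is nowhere dense. So every $A\in\M_\kappa$ is the union of an increasing sequence $(A_\alpha:\alpha<\kappa)$ of nowhere dense sets, and we keep one such sequence fixed. Since $\cov(\M_\kappa)>\kappa$, the space $2^\kappa$ is covered by $\cov(\M_\kappa)$ many nowhere dense sets.

For stationary $S\sub\kappa$, the principle $\diamondsuit(S)$ says that there are $s_\delta\in\kappa^\delta$, $\delta\in S$, such that $\{\delta\in S:f\re\delta=s_\delta\}$ is stationary for every $f\in\kappa^\kappa$. It implies $2^{<\kappa}=\kappa$. We write $\diamondsuit_\kappa$ for $\diamondsuit(\kappa)$. We shall use Shelah's theorem~\cite{Sh10}: \emph{if $\mu$ is uncountable and $2^\mu=\mu^+$, then $\diamondsuit_{\mu^+}$ holds.}

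\section{ZFC results}
\label{ZFC}

Up to Corollary~\ref{ideals} we assume $\kappa=\mu^+=2^\mu$. The letter $n$ ranges over $\mu$.

The idea is as follows. A meager set can be turned into a rule which bounds the next value of a function in terms of its earlier values. Given two such rules, one of them gives the larger bound at any common argument, and so can be used to escape the other meager set. The diamond principle supplies the common argument.

To pass between ordinal bounds and binary sequences we use the diagonalization from Kunen's proof that $\diamondsuit^-$ implies $\diamondsuit$. A similar device underlies the results of~\cite{Hy06} and~\cite{MS} mentioned above.

\begin{lem}\label{diag}
There are functions $r:(2^{<\kappa})^\mu\to\kappa$ and $w:\kappa\times\mu\to2^{<\kappa}$ such that for every $\bar\tau=(\tau_n:n<\mu)$ and every $\gamma$ with $r(\bar\tau)\le\gamma<\kappa$, there is $n$ with $w(\gamma,n)=\tau_n$.
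\end{lem}

\begin{proof}
Since $\kappa^\mu=\kappa$, we can take $r$ to be a bijection. For $\gamma<\kappa$, list the sequences $\bar\tau$ with $r(\bar\tau)\le\gamma$ as $(\bar\tau^n:n<\mu)$, allowing repetitions. Let $w(\gamma,n)$ be the $n$-th term of $\bar\tau^n$.
\end{proof}

Fix such $r$ and $w$. A \emph{predictor} is a function $G:\kappa^{<\kappa}\to\kappa$. It \emph{bounds} $y\in\kappa^\kappa$ if $y(\alpha)\le G(y\re\alpha)$ for all sufficiently large $\alpha<\kappa$.

\begin{lem}\label{pred}
There are a function $\Psi_-:\kappa^\kappa\to[2^\kappa]^{\le\mu}$ and a function $\Psi_+$ from $\M_\kappa$ to the set of predictors such that, whenever $\Psi_-(y)\sub A\in\M_\kappa$, the predictor $\Psi_+(A)$ bounds $y$.
\end{lem}

\begin{proof}
For $s\in\kappa^{\le\kappa}$, let $c_n(s)$ be the concatenation of the sequences $w(s(\alpha),n)\ha0$, $\alpha<\lh(s)$. Then $c_n(s)\in2^{<\kappa}$ if $\lh(s)<\kappa$, and $c_n(s)\in2^\kappa$ otherwise. Put $\Psi_-(y)=\{c_n(y):n<\mu\}$.

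Let $A\in\M_\kappa$. For $\alpha<\kappa$ and $s\in\kappa^\alpha$, choose $\bar\tau^s=(\tau^s_n:n<\mu)$ such that
\[
[c_n(s)\ha\tau^s_n]\cap A_\alpha=\emptyset\quad\text{for all }n.
\]
Let $\Psi_+(A)$ be the predictor $G$ given by $G(s)=r(\bar\tau^s)$.

Suppose $y(\alpha)>G(s)$, where $s=y\re\alpha$. By Lemma~\ref{diag} there is $n$ with $w(y(\alpha),n)=\tau^s_n$. Then $c_n(y)$ extends $c_n(s)\ha\tau^s_n$, and so $c_n(y)\notin A_\alpha$. If $G$ does not bound $y$, this happens for $\kappa$ many $\alpha$, and therefore for $\kappa$ many $\alpha$ with the same $n$. As the $A_\alpha$ increase, $c_n(y)\notin A$ for this $n$.
\end{proof}

\begin{thm}\label{mainthm}
Assume $\diamondsuit_\kappa$. There are functions
\[
\Phi_-:\NWD_\kappa\to[2^\kappa]^{\le\mu}\qquad\text{and}\qquad\Phi_+:\M_\kappa\to[2^\kappa]^{2^\kappa}
\]
such that for all $N\in\NWD_\kappa$ and $A\in\M_\kappa$, if $\Phi_-(N)\sub A$ then $|\Phi_+(A)\cap N|<\mu$.
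\end{thm}

\begin{proof}
The set $\kappa\times2^\mu$ has size $\kappa$, so $\diamondsuit_\kappa$ lets us guess functions from $\kappa$ to $\kappa\times2^\mu$. We obtain $s_\delta\in\kappa^\delta$ and $\sigma_{\delta,n}\in2^\delta$, for $\delta<\kappa$ and $n<\mu$, with the following property. For any $y\in\kappa^\kappa$ and any sequence $(x_n:n<\mu)$ in $2^\kappa$, there are stationarily many $\delta$ such that
\begin{equation}\label{guess}
y\re\delta=s_\delta\qquad\text{and}\qquad x_n\re\delta=\sigma_{\delta,n}\ \text{ for all }n.
\end{equation}

We first define $\Phi_-$. Let $N\in\NWD_\kappa$. For $\delta<\kappa$ choose $\bar\tau^\delta=(\tau^\delta_n:n<\mu)$ such that
\begin{equation}\label{holes}
[\sigma_{\delta,n}\ha\tau^\delta_n]\cap N=\emptyset\quad\text{for all }n.
\end{equation}
Define $y_N\in\kappa^\kappa$ by $y_N(\delta)=r(\bar\tau^\delta)$, and put $\Phi_-(N)=\Psi_-(y_N)$.

Next we define $\Phi_+$. Let $A\in\M_\kappa$ and $G=\Psi_+(A)$. For $\delta<\kappa$ and $\sigma\in2^\delta$ set
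\[
e(\sigma)=\begin{cases}
\sigma\ha w(G(s_\delta),n)&\text{if $n$ is least with }\sigma=\sigma_{\delta,n},\\
\sigma&\text{if there is no such }n.
\end{cases}
\]
For $z\in2^\kappa$, build an increasing sequence $(\rho^z_\alpha:\alpha<\kappa)$ in $2^{<\kappa}$. Start with the empty sequence, let
\[
\rho^z_{\alpha+1}=e(\rho^z_\alpha)\ha z(\alpha),
\]
and take unions at limits. Put $x^z=\bigcup_{\alpha<\kappa}\rho^z_\alpha$ and $\Phi_+(A)=\{x^z:z\in2^\kappa\}$.

If $z$ and $z'$ first differ at $\alpha$, then $\rho^z_{\alpha+1}$ and $\rho^{z'}_{\alpha+1}$ are incompatible. Hence $|\Phi_+(A)|=2^\kappa$. Also, the map $\alpha\mapsto\lh(\rho^z_\alpha)$ is strictly increasing and continuous, and $\rho^z_\delta=x^z\re\delta$ at each of its fixed points $\delta$. So every $x\in\Phi_+(A)$ satisfies $e(x\re\delta)\sub x$ for club many $\delta$.

Now assume $\Phi_-(N)\sub A$. By Lemma~\ref{pred}, $G$ bounds $y_N$. Let $x_n$, $n<\mu$, be distinct elements of $\Phi_+(A)$. We must show that one of them lies outside $N$. Each of the following holds for club many $\delta$:
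\begin{itemize}
\item[(a)] the sequences $x_n\re\delta$, $n<\mu$, are pairwise distinct,
\item[(b)] $e(x_n\re\delta)\sub x_n$ for all $n$,
\item[(c)] $y_N(\delta)\le G(y_N\re\delta)$.
\end{itemize}
Choose $\delta$ satisfying (a)--(c), and also (\ref{guess}) with $y=y_N$. By (c) and (\ref{guess}),
\[
r(\bar\tau^\delta)=y_N(\delta)\le G(s_\delta).
\]
Lemma~\ref{diag} gives $n$ with $w(G(s_\delta),n)=\tau^\delta_n$. By (a) and (\ref{guess}), $n$ is the only index with $x_n\re\delta=\sigma_{\delta,n}$. Therefore $e(x_n\re\delta)=\sigma_{\delta,n}\ha\tau^\delta_n$. By (b) and (\ref{holes}), $x_n\notin N$.
\end{proof}

\begin{cor}\label{maincor}
If $\mu>\omega$, or if $\mu=\omega$ and $\diamondsuit$ holds, then $\non(\M_\kappa)\le\cov(\M_\kappa)$.
\end{cor}

\begin{proof}
In both cases $\diamondsuit_\kappa$ holds, in the first by Shelah's theorem. Let $\N\sub\NWD_\kappa$ be a cover of $2^\kappa$ of size $\cov(\M_\kappa)$, and let $A=\bigcup\{\Phi_-(N):N\in\N\}$. Then $|A|\le\cov(\M_\kappa)$, so we are done if $A$ is not meager.

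If $A$ is meager, then by Theorem~\ref{mainthm} each member of $\N$ contains fewer than $\mu$ points of $\Phi_+(A)$. Since $\N$ covers this set of size $2^\kappa$, we get $\cov(\M_\kappa)=2^\kappa\ge\non(\M_\kappa)$.
\end{proof}

Together with (i)--(iii), this proves the Main Theorem.

The result also constrains any candidate for a null ideal on $2^\kappa$. Regard $2^\kappa$ as a group under coordinatewise addition modulo $2$.

\begin{cor}\label{ideals}
Under the hypothesis of Corollary~\ref{maincor}, let $\I$ be a proper translation invariant ideal on $2^\kappa$ which contains a comeager set. Then
\[
\cov(\I)\le\non(\M_\kappa)\le\cov(\M_\kappa)\le\non(\I).
\]
\end{cor}

\begin{proof}
The outer inequalities come from Rothberger's classical argument. Let $B\in\I$ be comeager. A non-meager set $X$ meets every translate of $B$, so the sets $x+B$, $x\in X$, cover $2^\kappa$. A set $X\notin\I$ meets every translate of $2^\kappa\sem B$, so the meager sets $x+(2^\kappa\sem B)$, $x\in X$, cover $2^\kappa$.
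\end{proof}

Baumhauer, Goldstern, and Shelah~\cite{BGS21} derived $\cov(\I)\le\non(\I)$ from a failure of Fubini's theorem, for one particular null-like ideal $\I$ at large inaccessible cardinals. Theorem~\ref{mainthm} may be seen as a failure of the same kind for the meager ideal at successors.

At inaccessible cardinals, a diamond sequence on a non-reflecting set has an even stronger effect.

\begin{prop}\label{inacc}
Let $\kappa$ be strongly inaccessible. Assume $\diamondsuit(S)$ holds for a stationary set $S$ of limit ordinals such that $S\cap\gamma$ is non-stationary for every $\gamma<\kappa$ of uncountable cofinality. Then $\non(\M_\kappa)=\bb_\kappa$ and $\cov(\M_\kappa)=\dd_\kappa$.
\end{prop}

\begin{proof}
Say that $f,g\in\kappa^\kappa$ \emph{match} if they agree at $\kappa$ many places. We use the following theorem of Blass, Hyttinen, and Zhang and of Landver (see~\cite[Corollary 19]{BBFM18}). For strongly inaccessible $\kappa$, $\non(\M_\kappa)$ is the least size of a family in which every function has a match. Dually, $\cov(\M_\kappa)$ is the least size of a family such that no single function matches all of its members.

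For all $\beta<\gamma<\kappa$ there is an injection $\pi:S\cap(\beta,\gamma)\to[\beta,\gamma)$ with $\pi(\delta)<\delta$ for all $\delta$. This standard fact follows by induction on $\gamma$. The only nontrivial successor case is $\gamma=\delta+1$ with $\beta<\delta\in S$. There we extend the map for $(\beta+1,\delta)$ by $\pi(\delta)=\beta$. For limit $\gamma$, take a closed cofinal subset of $[\beta,\gamma)$ which contains $\beta$ and avoids $S\sem\{\beta\}$, and form the union of the maps for the intervals between its consecutive points.

For $h\in\kappa^\kappa$, let $C_h$ be the club of ordinals closed under $h$, including $0$. Taking the union of the maps for the intervals between consecutive points of $C_h$, we obtain an injection $\pi_h$ on $S\sem C_h$ with $\pi_h(\delta)<\delta$. Let $(s_\delta:\delta\in S)$ witness $\diamondsuit(S)$, and choose $g_h\in\kappa^\kappa$ with
\[
g_h(\pi_h(\delta))=s_\delta(\pi_h(\delta))\quad\text{for all }\delta\in S\sem C_h.
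\]
For $f\in\kappa^\kappa$, let $S_f=\{\delta\in S:f\re\delta=s_\delta\}$ and $f'(\alpha)=\min(S_f\sem(\alpha+1))$.

The functions $g_h$ and $f$ agree at $\pi_h(\delta)$ for every $\delta\in S_f\sem C_h$. So if they do not match, then $S_f\sem C_h$ is bounded. In that case $f'(\alpha)\in C_h$, and hence $h(\alpha)<f'(\alpha)$, for all large $\alpha$. We have shown that $g_h$ matches $f$ whenever $h\not\le^*f'$.

Letting $h$ range over an unbounded family, we get $\non(\M_\kappa)\le\bb_\kappa$. Given fewer than $\dd_\kappa$ functions $f$, there is a single $h$ with $h\not\le^*f'$ for all of them, so $\dd_\kappa\le\cov(\M_\kappa)$. The reverse inequalities are in (i).
\end{proof}

\section{Models}
\label{models}

{\sc Closed forcing.} A $<\kappa$-closed forcing preserves every $\diamondsuit(S)$-sequence. Indeed, given a condition and names $\dot f$ and $\dot C$ for a function in $\kappa^\kappa$ and a club, build a decreasing sequence $(p_\alpha:\alpha<\kappa)$ below the condition such that $p_{\alpha+1}$ decides $\dot f(\alpha)$ and an element of $\dot C$ above $\alpha$. The decided values form a function $f$ in the ground model. For club many $\delta$, $p_\delta$ forces $\delta\in\dot C$ and $\dot f\re\delta=f\re\delta$, and for some such $\delta\in S$ we have $f\re\delta=s_\delta$.

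\begin{cor}
Assume $V=L$, and let $\kappa$ be regular, uncountable, and not weakly compact. Then $\non(\M_\kappa)\le\cov(\M_\kappa)$ holds in every extension by $<\kappa$-closed forcing.
\end{cor}

\begin{proof}
By Jensen~\cite{Je72}, in $L$ the principle $\diamondsuit(S)$ holds for every stationary $S\sub\kappa$, and $\kappa$ has a non-reflecting stationary set of limit ordinals. The forcing preserves $\diamondsuit(S)$ and adds no bounded subsets of $\kappa$. So Corollary~\ref{maincor} applies in the extension if $\kappa$ is a successor, and Proposition~\ref{inacc} applies if $\kappa$ is inaccessible.
\end{proof}

Classical random forcing makes the set of old reals meager and adds no Cohen real. At successor cardinals this behavior is ruled out for a single forcing as well. Recall that $x\in2^\kappa$ is \emph{$\kappa$-Cohen over $V$} if it is not a branch of any nowhere dense tree $T\sub2^{<\kappa}$ in $V$.

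\begin{thm}\label{cohen}
Let $\kappa=\mu^+=2^\mu$, and assume $\diamondsuit$ if $\mu=\omega$. Let $W$ be an extension of $V$ by $<\kappa$-closed forcing in which $2^\kappa\cap V$ is meager. Then $W$ contains a $\kappa$-Cohen function over $V$.
\end{thm}

\begin{proof}
Choose $r$, $w$, and the diamond sequence in $V$. They keep their properties in $W$, and we carry out the proof of Theorem~\ref{mainthm} there. If $N$ is the set of branches of a nowhere dense tree in $V$, then the sequences in (\ref{holes}) can be chosen in $V$. Thus $y_N\in V$, and $\Phi_-(N)$ is contained in the meager set $A=2^\kappa\cap V$.

Take distinct $x_n\in\Phi_+(A)$, $n<\mu$. Suppose each $x_n$ is a branch of a nowhere dense tree $T_n\in V$. The sequence $(T_n:n<\mu)$ belongs to $V$ by closure. So $\bigcup_nT_n$ is a nowhere dense tree in $V$ which has all the $x_n$ as branches. This contradicts Theorem~\ref{mainthm}.
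\end{proof}

Khomskii, Koelbing, Laguzzi, and Wohofsky~\cite{KKLW23} showed that $\kappa$-Cohen functions are added by certain tree forcings which add a dominating function. A dominating function makes the ground model meager. So at the cardinals of Theorem~\ref{cohen}, their conclusion holds for all $<\kappa$-closed forcings and under a weaker hypothesis.

\bigskip

\noindent{\sc The case $\kappa=\omega_1$.} In the random model, $\cov(\M)<\non(\M)$ is witnessed by a large family of meager sets such that each real belongs to all but countably many of them. In the degenerate case, Landver's argument~\cite{La92} provides a similar family with at most $\kappa$ exceptions for each point. CH alone limits the size of such families. We replace $\diamondsuit$ by a third meager set and use Kuratowski's theorem~\cite{Ku51}: \emph{for every $F:[\omega_4]^2\to[\omega_4]^{\le\aleph_1}$ there is $X\in[\omega_4]^3$ such that $\xi\notin F(X\sem\{\xi\})$ for all $\xi\in X$.}

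\begin{prop}\label{triple}
Assume CH. There is no family $(A^\xi:\xi<\omega_4)$ in $\M_{\omega_1}$ such that every point of $2^{\omega_1}$ belongs to $A^\xi$ for all but at most $\aleph_1$ many $\xi$.
\end{prop}

\begin{proof}
Suppose there is one, and let $G_\xi=\Psi_+(A^\xi)$. By Lemma~\ref{pred}, each $y\in\omega_1^{\omega_1}$ is bounded by $G_\xi$ for all but at most $\aleph_1$ many $\xi$.

Fix a bijection $b:\omega_1\to H(\omega_1)$. For $\gamma<\omega_1$, let $D_\gamma$ be the countable set of all $s\in\omega_1^{<\omega_1}$ which are definable in $(H(\omega_1),\in,b)$ from ordinals $\le\gamma$. For $\xi,\eta,\zeta<\omega_4$ define functions from $\omega_1$ to $\omega_1$ by
\begin{align*}
U_\xi(\gamma)&=\sup\{G_\xi(s):s\in D_\gamma\},\\
R_\xi(\delta)&=b^{-1}(U_\xi\re\delta),\\
y_{\eta\zeta}(\delta)&=U_\eta(\max\{R_\eta(\delta),R_\zeta(\delta)\})+1.
\end{align*}
Kuratowski's theorem yields $X\in[\omega_4]^3$ such that $G_\xi$ bounds $y_{\eta\zeta}$ whenever $X=\{\xi,\eta,\zeta\}$. Choose $\delta$ closed under $R_\xi$ for all $\xi\in X$, and so large that all six of these bounds are valid at $\delta$. Name the elements of $X$ so that $m=R_\zeta(\delta)$ is the largest of the three values at $\delta$.

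Since $\delta$ is closed under $R_\eta$ and $R_\zeta$, the sequence $y_{\eta\zeta}\re\delta$ is definable from $U_\eta\re\delta=b(R_\eta(\delta))$ and $U_\zeta\re\delta=b(R_\zeta(\delta))$. It therefore lies in $D_m$, and
\[
U_\eta(m)<y_{\eta\zeta}(\delta)\le G_\xi(y_{\eta\zeta}\re\delta)\le U_\xi(m).
\]
Exchanging $\xi$ and $\eta$ gives $U_\xi(m)<U_\eta(m)$, a contradiction.
\end{proof}

\begin{ques}
Does CH imply $\non(\M_{\omega_1})\le\cov(\M_{\omega_1})$?
\end{ques}

\section{Dominating numbers}
\label{dominating}

We no longer assume $2^{<\kappa}=\kappa$. The following elementary lemma shows that dominating families can be used to localize functions with values in $\lambda$. Here $\kappa=\omega$ is allowed.

\begin{lem}\label{loc}
Let $\kappa$ be regular and $\lambda\ge\kappa$. There is a family $\mathcal S$ of at most $\dd^\lambda_\kappa$ functions $\varphi:\lambda\to[\lambda]^{<\kappa}$ such that for every $f\in\lambda^\lambda$ there is $\varphi\in\mathcal S$ with $f(\alpha)\in\varphi(\alpha)$ for all $\alpha<\lambda$.
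\end{lem}

\begin{proof}
Let $E=\{\delta\le\lambda:\cf(\delta)=\kappa\}$. For $\delta\in E$ fix an increasing cofinal sequence $(\delta_j:j<\kappa)$ in $\delta$. Define $p_\delta:\lambda\to\kappa$ by $p_\delta(\xi)=\min\{j:\xi<\delta_j\}$ if $\xi<\delta$, and $p_\delta(\xi)=0$ otherwise.

The set $\kappa\times\lambda\times E$ has size $\lambda$. Let $\mathcal G$ be a $\le^*$-dominating family of $\dd^\lambda_\kappa$ functions from this set to $\kappa$. For $g\in\mathcal G$ and $i<\kappa$ put
\[
\varphi_{g,i}(\alpha)=\{\xi<\lambda:p_\delta(\xi)\le g(i,\alpha,\delta)\text{ for all }\delta\in E\}.
\]
This set has size less than $\kappa$. Otherwise the supremum $\delta$ of its first $\kappa$ elements would belong to $E$, and $p_\delta$ would be unbounded on it. Since $\dd^\lambda_\kappa\ge\kappa$, the family $\mathcal S$ of all $\varphi_{g,i}$ has size at most $\dd^\lambda_\kappa$.

Given $f\in\lambda^\lambda$, take $g\in\mathcal G$ dominating the function $(i,\alpha,\delta)\mapsto p_\delta(f(\alpha))$. There are fewer than $\kappa$ exceptional triples, so some $i<\kappa$ is the first coordinate of none of them. Then $f(\alpha)\in\varphi_{g,i}(\alpha)$ for all $\alpha$.
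\end{proof}

Brendle proved the next statement for $\nu=\kappa^+$ and asked whether it holds in general~\cite[Theorem 13 and Question 14]{Br22}.

\begin{cor}
If $\kappa<\nu\le\lambda$ and $\kappa,\nu$ are regular, then $\dd^\lambda_\kappa\ge\dd^\lambda_\nu$. In particular, $\dd^\lambda_\kappa\ge\dd_\lambda$ for regular $\lambda$.
\end{cor}

\begin{proof}
For $\varphi\in\mathcal S$, the function $\alpha\mapsto\sup(\varphi(\alpha)\cap\nu)$ belongs to $\nu^\lambda$. Every member of $\nu^\lambda$ is pointwise below one of these functions.
\end{proof}

Finally we compute $\cof(\M_\kappa)$ for a class of successors, with no assumption on $2^{<\kappa}$. Equality in (iii) is left open in the degenerate case in~\cite[Corollary 3]{Br22}.

\begin{thm}\label{cof}
Let $\kappa=\mu^+$, where $\mu^{<\mu}=\mu$, and let $\lambda=2^\mu=|2^{<\kappa}|$. Then $\cof(\M_\kappa)=\dd^\lambda_\kappa$. In particular, $\cof(\M_{\omega_1})=\dd^\cc_{\omega_1}$.
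\end{thm}

\begin{proof}
By (iii) we only need the upper bound. Let $\mathcal T=[2^{<\kappa}]^{\le\mu}$. Let $K$ be the set of functions $k$ from some member of $\mathcal T$ into $2^{<\kappa}$ such that $\sigma\sub k(\sigma)$ for all $\sigma$ in the domain. Both $\mathcal T$ and $K$ have size $\lambda$. So we may regard the members of the family $\mathcal S$ from Lemma~\ref{loc} as functions $\varphi:\mathcal T\to[K]^{\le\mu}$. We assign a meager set $B_\varphi$ to each of them.

For $\sigma\in2^{<\kappa}$, let $T_\sigma$ be the smallest set such that
\begin{itemize}
\item $\sigma\in T_\sigma$,
\item $k(\tau)\in T_\sigma$ whenever $\tau\in T_\sigma$, $k\in\varphi(\{\tau\})$, and $k(\tau)$ is defined, and
\item the union of any nonempty increasing sequence in $T_\sigma$ of length less than $\mu$ is in $T_\sigma$.
\end{itemize}
Since $\mu^{<\mu}=\mu$, we have $T_\sigma\in\mathcal T$. Let $(k_n:n<\mu)$ list the identity on $T_\sigma$ together with all members of $\varphi(T_\sigma)$ that are functions from $T_\sigma$ to itself. Put $\sigma_0=\sigma$ and $\sigma_{n+1}=k_n(\sigma_n)$, and take unions at limits. All $\sigma_n$, $n<\mu$, lie in $T_\sigma$. Let $h_\varphi(\sigma)=\bigcup_{n<\mu}\sigma_n$. For $\alpha<\kappa$ the set
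\[
B_{\varphi,\alpha}=\{x\in2^\kappa:h_\varphi(\sigma)\not\sub x\text{ for all $\sigma$ with }\lh(\sigma)\ge\alpha\}
\]
is nowhere dense. Put $B_\varphi=\bigcup_{\alpha<\kappa}B_{\varphi,\alpha}$.

Now let $A\in\M_\kappa$. Choose $h:2^{<\kappa}\to2^{<\kappa}$ such that $\sigma\sub h(\sigma)$ and $[h(\sigma)]\cap A_{\lh(\sigma)}=\emptyset$ for all $\sigma$. Take $\varphi\in\mathcal S$ with $h\re T\in\varphi(T)$ for all $T\in\mathcal T$.

Fix $\sigma$. Since $h\re\{\tau\}\in\varphi(\{\tau\})$ for every $\tau$, the set $T_\sigma$ is closed under $h$. Hence $h\re T_\sigma=k_n$ for some $n$, and $h_\varphi(\sigma)$ extends $h(\sigma_n)$. As $\lh(\sigma_n)\ge\lh(\sigma)$, we obtain $[h_\varphi(\sigma)]\cap A_{\lh(\sigma)}=\emptyset$. It follows that $A_\alpha\sub B_{\varphi,\alpha}$ for all $\alpha$, so $A\sub B_\varphi$. Thus $\{B_\varphi:\varphi\in\mathcal S\}$ is cofinal in $\M_\kappa$.
\end{proof}

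By the Main Theorem, the same formula holds at every successor $\kappa>\omega_1$ with $2^{<\kappa}=\kappa$.

\begin{ques}
Let $\kappa$ be a successor cardinal and $\lambda=|2^{<\kappa}|$. Is $\cof(\M_\kappa)=\dd^\lambda_\kappa$ always true?
\end{ques}

\begin{thebibliography}{KKLW23}

\bibitem[BJ95]{BJ95} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, Wellesley, 1995.

\bibitem[BGS21]{BGS21} T. Baumhauer, M. Goldstern, and S. Shelah, \emph{The higher Cicho\'n diagram}, Fund. Math. 252 (2021), 241--314.

\bibitem[BHZ]{BHZ} A. Blass, T. Hyttinen, and Y. Zhang, \emph{Mad families and their neighbors}, preprint.

\bibitem[Br22]{Br22} J. Brendle, \emph{The higher Cicho\'n diagram in the degenerate case}, Tsukuba J. Math. 46 (2022), 255--269.

\bibitem[BBFM18]{BBFM18} J. Brendle, A. Brooke-Taylor, S.-D. Friedman, and D. C. Montoya, \emph{Cicho\'n's diagram for uncountable cardinals}, Israel J. Math. 225 (2018), 959--1010.

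\bibitem[Hy06]{Hy06} T. Hyttinen, \emph{Cardinal invariants and eventually different functions}, Bull. London Math. Soc. 38 (2006), 34--42.

\bibitem[Je72]{Je72} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972), 229--308.

\bibitem[KKLW23]{KKLW23} Y. Khomskii, M. Koelbing, G. Laguzzi, and W. Wohofsky, \emph{Laver trees in the generalized Baire space}, Israel J. Math. 255 (2023), 599--620.

\bibitem[Ku51]{Ku51} C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. 38 (1951), 14--17.

\bibitem[La92]{La92} A. Landver, \emph{Baire numbers, uncountable Cohen sets and perfect-set forcing}, J. Symbolic Logic 57 (1992), 1086--1107.

\bibitem[MS]{MS} P. Matet and S. Shelah, \emph{Positive partition relations for $P_\kappa(\lambda)$}, preprint.

\bibitem[RS17]{RS17} D. Raghavan and S. Shelah, \emph{Two inequalities between cardinal invariants}, Fund. Math. 237 (2017), 187--200.

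\bibitem[Sh10]{Sh10} S. Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. 138 (2010), 2151--2161.

\bibitem[Sh20]{Sh20} S. Shelah, \emph{On $\mathrm{CON}(\dd_\lambda>\mathrm{cov}_\lambda(\mathrm{meagre}))$}, Trans. Amer. Math. Soc. 373 (2020), 5351--5369.

\bibitem[vdV25]{vdV25} T. van der Vlugt, \emph{The horizontal direction}, preprint, 2025, arXiv:2503.04471.

\end{thebibliography}

\end{document}
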